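# A short proof of Ruan's pair-of-pants theorem for Kähler–Einstein hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan proved that the complete Kähler–Einstein metrics on a tropically degenerating family of hypersurfaces in $(\mathbb C^*)^{n+1}$ converge to the complete Kähler–Einstein metrics on generalized pairs of pants. We give a short proof that uses no approximate metrics, curvature computations, compactifications or pluripotential theory. One barrier, independent of the degeneration parameter, bounds a global Kähler potential from below. The gradient estimate for harmonic functions then bounds the metric and forces every limit to be complete. The same argument proves that the metrics exist.

## 1. Introduction

### The theorem

Let $n\ge1$ and $T=(\mathbb C^*)^{n+1}$. Let $A\subset\mathbb Z^{n+1}$ be a finite set that affinely spans $\mathbb R^{n+1}$, and let $w:A\to\mathbb R$. A *cell* is a nonempty set $\{m\in A:w_m=L(m)\}$, where $L$ is an affine function with $L\le w$ on $A$. We assume that $w$ determines a triangulation, meaning that **every cell is affinely independent**. Put

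$$s_t(z)=\sum_{m\in A}t^{w_m}z^m,\qquad X_t=\{s_t=0\}\subset T,\qquad t\in\mathbb C^*.$$

Powers of $t$ are defined by a choice of $\log t$, and all statements are uniform in that choice. The weights may be irrational and the simplices need not be unimodular. In [R3], $A$ is the set of lattice points of an integral polytope.

Each top-dimensional cell $S$ determines its affine function $L_S(m)=\langle a_S,m\rangle+b_S$, a point $t^{a_S}\in T$, and a *generalized pair of pants*

$$P_S=\{F_S=0\}\subset T,\qquad F_S=\sum_{m\in S}z^m .$$

The disjoint union of the $P_S$ is Ruan's $\tilde X_0\setminus\operatorname{Sing}(\tilde X_0)$. Throughout, "KE" means Kähler with $\operatorname{Ric}\omega=-\omega$, and $g$ denotes the Riemannian metric of $\omega$.

**Theorem 1** (Ruan [R3, Theorem 6.2]). *For small $t$, the hypersurfaces $X_t$ and $P_S$ are smooth and carry unique complete KE metrics $g_t$ and $g_S$. As $t\to0$, $(X_t,g_t)$ converges to $\bigsqcup_S(P_S,g_S)$ in the Cheeger–Gromov sense. Precisely, for any open sets $W_S\Subset P_S$:*

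*(a) For small $t$ there are embeddings $\psi_{t,S}:W_S\to X_t$ with disjoint images such that $t^{a_S}\psi_{t,S}$ converges smoothly to the inclusion $W_S\subset T$.*

*(b) For any such embeddings, $\psi_{t,S}^*g_t\to g_S$ in $C^\infty_{\rm loc}$, and likewise for the complex structures.*

Ruan chooses the embeddings by a gradient flow issuing from the limit. By (b), the choice does not matter.

### Previous work

Ruan follows Tian's method [T], developed further in [LL, R1, R2]. He builds approximate KE metrics from the triangulation. Using filtrations of simplices and a calculus of adapted frames, he bounds their curvature, their Ricci potential and all derivatives of both, uniformly in $t$ over the whole of $X_t$. He then applies the global Monge–Ampère estimates and Tian's convergence argument. This occupies Sections 2 and 4–6 of [R3]. I know of no other proof of Theorem 1.

Zhang [Z] uses the same kind of approximate metrics to study collapsed limits. For general stable degenerations, convergence theorems and uniform estimates are due to Song [S], Song–Sturm–Wang [SSW] and Di Nezza–Guedj–Guenancia [DGG]. These rely on pluripotential theory and semistable reduction. They concern holomorphic families with compact fibres, so they do not apply as stated to $X_t$.

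### What is new

The contribution is the proof. It reduces both existence and convergence to one inequality for the defining function, condition $(*)$ in Section 3. It never needs to describe the metric in the necks or the cusps. The triangulation is used only to verify $(*)$, in Section 5. The resulting continuity theorem, Theorem 5, holds for all holomorphic functions satisfying $(*)$.

Several ideas are borrowed. The volume comparisons are those of Ahlfors and Yau [Y2]. Proving completeness by a gradient estimate for the logarithm of the volume form is the idea of Mok and Yau [MY]. Here we apply that estimate also to linear perturbations of the potential, which yields the second-order estimate, uniformly in $t$. Lemma 6 is a transversality statement of the kind familiar from Viro's patchworking; compare [M].

The proof of Theorem 1 ends in Section 5. Section 6 shows that the same estimate also gives a counterpart of Ruan's global bounds [R3, Theorem 6.3]. We do not discuss his separate application to minimal Lagrangian tori.

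## 2. Standard tools

We quote four general results. None of them concerns degenerations. On a disconnected manifold we apply them to each component.

**(T1) Omori–Yau maximum principle** [Y1]. On a complete Riemannian manifold with Ricci curvature bounded below, let $\chi$ be smooth and bounded below. Then along some sequence of points, $\chi\to\inf\chi$, $|\nabla\chi|\to0$ and $\liminf\Delta\chi\ge0$.

**(T2) Gradient estimate** [CY1]. Let $H$ be a positive harmonic function on a ball $B(q,R)$ in a complete Riemannian $d$-manifold with $\operatorname{Ric}\ge-g$. Then $|\nabla H|(q)\le C(d,R)H(q)$.

**(T3) Strictly pseudoconvex domains** ([CY2]; see also [vC]). A relatively compact, smoothly bounded, strictly pseudoconvex domain in a Stein manifold carries a complete KE metric. We use this only for the existence assertion.

**(T4) Interior regularity.** Let $v$ be a smooth real function on $B_R\subset\mathbb C^n$ with $\det(v_{j\bar l})=e^v$ and $K^{-1}I\le(v_{j\bar l})\le KI$. Then each derivative of $v$ is bounded on $B_{R/2}$ in terms of $n,R,K$ and its order. (Since $v$ and its Euclidean Laplacian are bounded, $v$ has interior $C^1$ bounds. The complex Evans–Krylov estimate [W] and Schauder theory then apply.)

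Write $\omega=i\sum g_{j\bar l}\,d\zeta_j\wedge d\bar\zeta_l$ in local coordinates. From now on $\Delta=\operatorname{tr}_\omega i\partial\bar\partial$, which is half the Riemannian Laplacian. We record three well-known consequences of (T1) and (T2).

**Lemma 2.** *Let $(U,\omega)$ be a complete KE manifold of dimension $n$.*

*(a) If $\Delta h\ge e^h-1$, then $h\le0$.*

*(b) If $f\ge1$ and $\Delta f=n$, then $|\partial f|_\omega\le C_nf$.*

*(c) $\omega$ is the only complete KE metric on $U$.*

*Proof.* (a) Put $\phi=e^h$ and $\chi=(1+\phi)^{-1/2}$. Then $\Delta\phi\ge\phi\Delta h\ge\phi^2-\phi$, so

$$\frac{\phi^2-\phi}{(1+\phi)^2}\le\chi^4\Delta\phi=6|\partial\chi|_\omega^2-2\chi\Delta\chi .$$

Along the sequence given by (T1), $\phi\to\sup\phi\in(0,\infty]$, and the right side has upper limit at most $0$. Hence $\sup\phi\le1$.

(b) The function $f-n\tau^2$ is harmonic on the Riemannian product $U\times\mathbb R_\tau$. It is positive on the ball of radius $n^{-1/2}$ about any point $(q,0)$. Apply (T2).

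(c) Let $\omega'$ be another, and put $h=\frac1n\log(\omega'^n/\omega^n)$. The arithmetic–geometric mean inequality gives $\Delta h=\frac1n\operatorname{tr}_\omega\omega'-1\ge e^h-1$. By (a) and symmetry, the volume forms agree. Hence so do the Ricci forms, and $\omega'=\omega$. ∎

## 3. The estimate

On $T$ we use the local coordinates $\zeta_j=\log z_j$ and put

$$x_j=\zeta_j+\bar\zeta_j=\log|z_j|^2,\qquad \beta=i\sum_j d\zeta_j\wedge d\bar\zeta_j,\qquad |dF|^2=\sum_j\Big|\frac{\partial F}{\partial\zeta_j}\Big|^2 .$$

The functions $x_j$ are pluriharmonic. Let $F$ be holomorphic on $T$, with zero set $X$. Suppose that for some $p\in\mathbb R^{n+1}$ and $\varepsilon,\delta>0$,

$$|dF|^2\ge\delta\,e^{\langle p,x\rangle+2\varepsilon|x|}\quad\text{on }X. \tag{$*$}$$

In particular $X$ is smooth. Locally, after reordering the coordinates, it is a graph $\zeta_{n+1}=\gamma(\zeta')$ over a closed ball in the variables $\zeta'=(\zeta_1,\dots,\zeta_n)$. We call this a *graph chart*. In it, $\beta|_X$ has determinant

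$$1+|d\gamma|^2=|dF|^2/|\partial F/\partial\zeta_{n+1}|^2 .$$

Given a KE metric $\omega$ on an open set $U\subset X$, define a function on all of $U$ by

$$u=\log\frac{\omega^n}{\beta^n}+\log|dF|^2-\langle p,x\rangle .$$

In a graph chart,

$$u=\log\det(g_{j\bar l})+\log\Big|\frac{\partial F}{\partial\zeta_{n+1}}\Big|^2-\langle p,x\rangle. \tag{1}$$

The last two terms are pluriharmonic, so $i\partial\bar\partial u=-\operatorname{Ric}\omega=\omega$.

**Proposition 3.** *There are constants $C_0,C$, depending only on $n,\varepsilon,\delta$, with the following property. If $F$ satisfies $(*)$ and $\omega$ is a complete KE metric on an open set $U\subset X$, then $f=u+C_0$ satisfies*

$$f\ge1+\varepsilon|x|,\qquad|\partial\log f|_\omega\le C,\qquad\beta\le Cf^2\omega. \tag{2}$$

*Proof.* Let $r=\sqrt{1+|x|^2}$. Its Hessian in $x$ has eigenvalues $r^{-1}$ and $r^{-3}$, so

$$\alpha:=i\partial\bar\partial(\varepsilon r)\ge\varepsilon r^{-3}\beta .$$

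By the definition of $u$ and by $(*)$, on $U$ we have

$$\frac{\alpha^n}{\omega^n}\ge\varepsilon^nr^{-3n}\frac{\beta^n}{\omega^n}\ge\delta\varepsilon^nr^{-3n}e^{2\varepsilon|x|-u}\ge c\,e^{\varepsilon r-u}.$$

Here $c=c(n,\varepsilon,\delta)>0$ exists because $|x|\ge r-1$ and $r^{-3n}e^{\varepsilon r}$ has a positive lower bound. So $h=\frac1n(\varepsilon r-u+\log c)$ satisfies

$$\Delta h=\tfrac1n\operatorname{tr}_\omega\alpha-1\ge(\alpha^n/\omega^n)^{1/n}-1\ge e^h-1 .$$

By Lemma 2(a), $u\ge\varepsilon r+\log c$. This gives the first inequality, with $C_0=1-\log c$.

Now each of the functions $f$ and $f+\varepsilon x_j$ lies between $1$ and $2f$ and has Laplacian $n$. Lemma 2(b) gives

$$|\partial f|_\omega\le C_nf,\qquad|\partial f+\varepsilon\,d\zeta_j|_\omega\le2C_nf .$$

The first of these is the second inequality of (2). Subtracting gives $|d\zeta_j|_\omega\le3C_nf/\varepsilon$. Since $\operatorname{tr}_\omega\beta=\sum_j|d\zeta_j|_\omega^2$, the third inequality follows. ∎

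**Corollary 4.** *In Proposition 3, suppose $U$ contains a graph chart over $\bar B_R$ on which $|dF|\le K$ and $|\langle p,x\rangle|\le K$. Then on $B_{R/4}$ the matrix $(g_{j\bar l})$, its inverse and its derivatives are bounded in terms of $n,\varepsilon,\delta,R,K$ and the order of differentiation.*

*Proof.* Centre the ball at $0$. It carries the KE metric

$$\omega_B=-(n+1)\,i\partial\bar\partial\log(R^2-|\zeta'|^2).$$

The function $\log(\omega^n/\omega_B^n)$ tends to $-\infty$ at the boundary, so it has an interior maximum. There its complex Hessian $\omega-\omega_B$ is nonpositive, so the maximum is at most $0$. Thus $\omega^n\le\omega_B^n$.

On $B_{R/2}$ this bounds $\det(g_{j\bar l})$ from above, and hence $f$ from above by (1). The last inequality of (2) then bounds the eigenvalues of $(g_{j\bar l})$ from below, and the determinant bound in turn bounds them from above. Finally, apply (T4) to $v=\log\det(g_{j\bar l})$, which satisfies $v_{j\bar l}=g_{j\bar l}$. ∎

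## 4. Existence and continuity

Suppose that holomorphic functions $F_k$ converge to $F$ locally uniformly on $T$, and that $dF\ne0$ along $X=\{F=0\}$. By the implicit function theorem, each point of $X$ has a neighbourhood in $T$ in which $X$ and, for large $k$, $X_k=\{F_k=0\}$ are graphs over the same ball. The graphing functions converge smoothly, and hence so do the transition maps between such charts. We say that metrics on $X_k$ *converge* to a metric on $X$ if their coefficients converge locally smoothly in these charts.

**Theorem 5.** *If $F$ satisfies $(*)$, then $X$ carries a unique complete KE metric. If moreover $F_k\to F$ locally uniformly and all $F_k$ satisfy $(*)$ with the same $p,\varepsilon,\delta$, then the complete KE metrics of $X_k$ converge to that of $X$.*

*Proof.* Both assertions follow from one claim.

*Claim.* Let $F_k\to F$ be as in the statement. Let $\omega_k$ be complete KE metrics on open sets $U_k\subset X_k$. Assume that for every compact $E\subset T$ we have $E\cap X_k\subset U_k$ for large $k$. Then a subsequence of $\omega_k$ converges to a complete KE metric on $X$.

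Indeed, Corollary 4 gives bounds independent of $k$ near each point of $X$. By Arzelà–Ascoli and a diagonal argument, a subsequence converges to a KE metric $\omega$ on $X$. By (1), the functions $f_k$ of Proposition 3 converge smoothly too, and their limit $f$ satisfies (2). So $\log f$ is Lipschitz for $\omega$, and $|x|\le f/\varepsilon$ is bounded on each metric ball. The map $x:X\to\mathbb R^{n+1}$ is proper, so closed metric balls are compact. Thus $\omega$ is complete, which proves the claim.

For existence, take $F_k=F$ and $U_k=X\cap\{|x|^2<R_k\}$, where $R_k\to\infty$ are regular values of $|x|^2$ on $X$. Since $i\partial\bar\partial|x|^2=2\beta$, the function $|x|^2$ is a strictly plurisubharmonic exhaustion of $X$. So (T3) supplies the metrics $\omega_k$, and the claim applies. Uniqueness is Lemma 2(c).

For continuity, take $U_k=X_k$. By the claim and uniqueness, every subsequence has a further subsequence converging to the complete KE metric of $X$. Hence the whole sequence converges. ∎

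## 5. Proof of Theorem 1

**Lemma 6.** *There is $\delta>0$ such that, for all small $t$,*

$$|ds_t|^2\ge\delta\max_{m\in A}|t^{w_m}z^m|^2\quad\text{on }X_t .$$

*Proof.* Otherwise there are $t_k\to0$ and $z_k\in X_{t_k}$ such that the numbers

$$y_{k,m}=t_k^{w_m}z_k^m\Big/\max_{m'\in A}|t_k^{w_{m'}}z_k^{m'}|$$

converge to limits $y_m$, not all zero, with $\sum y_m=0$ and $\sum y_m\,m=0$. So the set $\sigma=\{m:y_m\ne0\}$ is affinely dependent.

On the other hand,

$$\frac{\log|y_{k,m}|}{\log|t_k|}=w_m-L_k(m)$$

with $L_k$ affine. These numbers are nonnegative, and they tend to $0$ for $m\in\sigma$. Hence the function $L\mapsto\sum_{m\in\sigma}(w_m-L(m))$ has infimum $0$ on the polyhedron of affine functions $L\le w$. An affine function bounded below on a polyhedron attains its infimum. So $\sigma$ lies in a cell and is affinely independent, a contradiction. ∎

*Proof of Theorem 1.* Fix $S$. The translate $t^{a_S}X_t$ is the zero set of

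$$F_t(z)=t^{-b_S}s_t(t^{-a_S}z)=F_S(z)+\sum_{m\notin S}t^{\,w_m-L_S(m)}z^m .$$

The exponents of $t$ in the last sum are positive, so $F_t\to F_S$ locally uniformly.

Choose a ball of centre $p$ and radius $2\varepsilon$ in the convex hull of $S$. Apply Lemma 6 to the weight $w-L_S$, which has the same cells as $w$. For small $t$ it gives, on $\{F_t=0\}$,

$$|dF_t|^2\ge\delta\max_{m\in S}e^{\langle m,x\rangle}\ge\delta\,e^{\langle p,x\rangle+2\varepsilon|x|}.$$

After decreasing $\delta$, the same holds for $F_S$, by Lemma 6 with $A=S$ and $w=0$. Theorem 5 now gives the existence and uniqueness of $g_t$ and $g_S$. Applied to an arbitrary sequence $t_k\to0$, it also shows that $g_t$, transported to $t^{a_S}X_t$, converges to $g_S$.

This proves (b), since in graph charts the maps $t^{a_S}\psi_{t,S}$ converge smoothly to the identity.

For (a), fix a smooth tubular neighbourhood of $P_S$ in $T$. By the implicit function theorem, for small $t$ there is a section of it over $\overline{W}_S$ that lies in $\{F_t=0\}$ and tends smoothly to the zero section. Let $\psi_{t,S}$ be this section multiplied by $t^{-a_S}$. Then

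$$x\circ\psi_{t,S}=-a_S\log|t|^2+O(1).$$

The slopes $a_S$ are distinct, because $a_S$ determines $b_S=\min_m(w_m-\langle a_S,m\rangle)$ and hence $S$. So the images are disjoint for small $t$. ∎

The convergence also holds in the pointed sense. Given $q\in P_S$ and $R>0$, completeness lets us choose $W_S\supset\bar B(q,2R)$. For small $t$ we have $\psi_{t,S}^*g_t\ge g_S/4$ on this ball, so its image contains the $g_t$-ball of radius $R$ about $\psi_{t,S}(q)$.

## 6. A complement: uniform bounds on all of $X_t$

This section is not needed for Theorem 1. Ruan's construction has the by-product that $g_t$ is uniformly comparable to an explicit metric and has uniformly bounded curvature [R3, Theorem 6.3]. We obtain such bounds, with a simpler comparison metric, by applying Section 3 in rescaled coordinates.

Given $q\in X_t$, choose $m_0\in A$ maximizing $|t^{w_m}q^m|$, and put

$$y_m=\frac{t^{w_m}q^m}{t^{w_{m_0}}q^{m_0}},\qquad\rho_m=1-\log|y_m|^2\ge1,\qquad\beta_q=\sum_{m\in A}\frac{i\,d\log z^{m-m_0}\wedge d\log\bar z^{m-m_0}}{\rho_m^2}.$$

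**Proposition 7.** *For small $t$ we have $C^{-1}\beta_q\le\omega_t\le C\beta_q$ on $T_qX_t$, and $|\nabla^k\mathrm{Rm}(g_t)|(q)\le C_k$ for all $k\ge0$. The constants are independent of $t$ and $q$.*

*Proof.* Section 3 does not use periodicity in $\zeta$. It therefore holds verbatim for entire functions on $\mathbb C^{n+1}$. We apply it on the universal cover of $T$, to the preimage of $X_t$ with the lifted metric, which is complete.

Translate $A$ so that $m_0=0$; only finitely many translates occur. Write $\zeta=\log q+Q\xi$, with $Q\in GL_{n+1}(\mathbb R)$ chosen so that $\beta_q=i\sum d\xi_j\wedge d\bar\xi_j$. Now let $x=\xi+\bar\xi$ and $v_m=Q^{\mathsf T}m/\rho_m$. Then

$$v_0=0,\qquad\sum_m\langle v_m,x\rangle^2=|x|^2,\qquad|v_m|\le1 .$$

The preimage of $X_t$ is the zero set of $G(\xi)=\sum_my_me^{\rho_m\langle v_m,\xi\rangle}$. The $m$-th term has squared modulus $e^{\mu_m}$, where

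$$\mu_m=1+\rho_m(\langle v_m,x\rangle-1).$$

Since $\mu_0=0$ and $\rho_m\ge1$, we have $\max(\mu_0,\mu_m)\ge\langle v_m,x\rangle-1$. Let $p$ be the mean of the $N=|A|$ vectors $v_m$, so that $|p|\le1$. Using $v_0=0$,

$$\max_m\langle v_m,x\rangle-\langle p,x\rangle\ge\frac1N\max_m|\langle v_m,x\rangle|\ge N^{-3/2}|x| .$$

Also $\beta_q\le C\beta$. So Lemma 6 gives, on $\{G=0\}$,

$$|dG|^2_{\beta_q}\ge c\,e^{\max_m\mu_m}\ge c\,e^{-1}e^{\langle p,x\rangle+N^{-3/2}|x|}.$$

This is $(*)$ in the coordinates $\xi$, with $\varepsilon$ and $\delta$ independent of $t$ and $q$.

For $|\xi|\le\frac12$ every $\mu_m$ is at most $1$, so $|G|\le N\sqrt e$. Moreover $G(0)=0$, and $|dG(0)|_{\beta_q}$ is uniformly bounded below. Cauchy's estimates and the implicit function theorem therefore give a graph chart centred at $0$, of uniform radius, on which $|x|$, $|dG|_{\beta_q}$ and the slope are uniformly bounded. Corollary 4 in this chart proves both assertions. ∎
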